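\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sv}[1]{\|#1\|}
\newcommand{\qsv}[1]{\|#1\|^{\square}}
\DeclareMathOperator{\vol}{vol}

\title{Cubical simplicial volume in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that cubical and ordinary simplicial volume of closed $n$-manifolds are proportional if and only if $n\leq 3$, and that the underlying semi-norms on homology are proportional exactly in degrees at most~$2$. This settles a question of Gromov in every dimension. We also compute the cubical simplicial volume of closed hyperbolic $4$-manifolds.
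\end{abstract}

\maketitle

\section{Introduction}

Singular homology can be built from simplices or from cubes, and each choice comes with an $\ell^1$-semi-norm. We denote these by $\sv\cdot_1$ and~$\qsv\cdot$. On the fundamental class of an oriented closed manifold~$M$, they give the simplicial volume~$\sv M$~\cite{vbc} and the cubical simplicial volume~$\qsv M$.

The two semi-norms are equivalent in each degree, and Gromov raised the question of whether they differ only by a constant factor~\cite[5.40]{gromov}. For manifolds, such a factor exists in low dimensions: it is $1/2$ for surfaces, by work of L\"oh and Plankl~\cite{LP}, and $1/5$ in dimension~$3$, by work of L\"oh, Pagliantini and Waeber~\cite{LPW}. In dimension at least~$4$, the latter authors left open both Gromov's question and the value of the factor for hyperbolic manifolds~\cite[Question~6.18]{LPW}.

We answer Gromov's question in all dimensions, for manifolds as well as for homology classes:

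\begin{thm}\label{mainthm}
  Let $n\in\N$.
  \begin{enumerate}
    \item There is a constant~$C$ with $\qsv M=C\cdot\sv M$ for all oriented closed connected $n$-manifolds~$M$ if and only if $n\leq 3$.
    \item There is a constant~$C$ with $\qsv\alpha=C\cdot\sv\alpha_1$ for all spaces~$X$ and all $\alpha\in H_n(X;\R)$ if and only if $n\leq 2$.
  \end{enumerate}
\end{thm}

In particular, the factor~$1/5$ is a property of $3$-manifolds and fails for general $3$-cycles. We also solve the hyperbolic problem in the first open dimension:

\begin{thm}\label{thm:hyp4}
  Let $M$ be an oriented closed hyperbolic $4$-manifold. Then
  \[ \qsv M=\frac{\vol(M)}{u_4},
     \quad\text{where}\quad
     u_4=\frac{20\pi^2}{3}-16\pi\cdot\arccos\frac13=3.9225\ldots
  \]
  is the volume of the regular ideal $4$-cube.
\end{thm}

Theorem~\ref{mainthm} follows from a quantitative statement. Let $u_n$ and $v_n^\triangle$ be the volumes of the regular ideal cube and simplex in~$\hyp^n$. We set $\tau:=\log_2(3/2)$ and
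\[ a_n:=\frac45\cdot\frac{2^n}{n+1}\cdot(2^n-n+1)^\tau\leq\frac45\cdot\frac{3^n}{n+1},
   \qquad h_n:=\frac{u_n}{v_n^\triangle}.
\]

\begin{thm}\label{thm:range}
  Let $n\geq3$, and let $\underline r_n$ and $\overline r_n$ be the infimum and the supremum of $\sv\alpha_1/\qsv\alpha$ over all classes of degree~$n$ with non-zero semi-norm. Then
  \[ 1\leq\underline r_n\leq a_n<h_n\leq\overline r_n\leq\pi^n\cdot\sqrt{n!},
  \]
  and $\overline r_n/\underline r_n=n^{n/2}\cdot e^{O(n)}$. For $n\geq4$, the same holds if only fundamental classes of oriented closed connected manifolds are considered.
\end{thm}

The large ratios come from hyperbolic manifolds. The small ratios come from the pseudomanifolds with large links constructed by Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS}, and are obtained in three steps:
\begin{itemize}
  \item We show that finite subsets of the universal covering split in a tree-like way when they are viewed from the vertices. This limits the size of the cycles induced in the links (Section~\ref{sec:large}).
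  \item We assemble cocycles on the links into a cocycle on the pseudomanifold and bound its values on cubes by induction on the dimension (Section~\ref{sec:cocycles}).
  \item We pass to manifolds by surgery, as in the work of Crowley and L\"oh~\cite{CL} (Section~\ref{sec:proof}).
\end{itemize}
The cells induced in the links are no longer cubes, so the induction is carried out for general cell systems (Proposition~\ref{prop:main}). The idea of summing local cochains along projections is familiar from the extension of quasi-cocycles~\cite{HO,FPS}.

For Theorem~\ref{thm:hyp4}, the upper bound is due to L\"oh, Pagliantini and Waeber. The lower bound has to account for cubes whose faces are not flat. We reduce it to a sharp volume bound for possibly non-convex cross-polytopes (Proposition~\ref{prop:cross}), which we prove by Steiner symmetrisation. This tool was applied to hyperbolic simplices by Peyerimhoff~\cite{pey}.

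\subsection*{Organisation of this article}
Section~\ref{sec:norms} fixes notation and compares the two semi-norms through subdivisions. Hyperbolic manifolds are treated in Section~\ref{sec:hyp}. Sections~\ref{sec:large} and~\ref{sec:cocycles} deal with pseudomanifolds and their cocycles, and Theorems~\ref{mainthm} and~\ref{thm:range} are deduced in Section~\ref{sec:proof}.

\section{Simplicial and cubical semi-norms}\label{sec:norms}

All chains have real coefficients. We identify cubical and ordinary singular homology through the canonical natural isomorphism~\cite{EM}. Thus $\qsv\alpha$ is the infimum of the $\ell^1$-norms of the cubical cycles, taken modulo degenerate cubes, that represent~$\alpha$. Continuous maps increase neither semi-norm, and $\qsv\alpha\leq\sv\alpha_1$~\cite[Remark~4.5]{LPW}.

\subsection{Alternating chains}

For a set~$A$, let $S_*(A)$ be the oriented chain complex of the full simplex with vertex set~$A$. Its generators $[x_0,\dots,x_j]$ are alternating in their entries, and we write $|\cdot|$ for the $\ell^1$-norm. For $a\in A$, the cone operator $z\mapsto a*z$ does not increase norms, and $\partial(a*z)=z$ for all cycles~$z$ of positive degree.

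Let $P$ be a connected CW-complex with universal covering~$X$. A \emph{$d$-cocycle on~$P$} is a $\pi_1(P)$-invariant linear form~$c$ on~$S_d(X)$ that vanishes on boundaries. Evaluating $c$ on the vertices of lifted singular simplices gives a singular cocycle. Hence $c$ can be paired with classes in~$H_d(P;\R)$.

\subsection{Subdivision schemes}

\begin{defi}[subdivision scheme]
  A \emph{subdivision scheme} is a sequence of chains $\Theta_j\in S_j(\{0,1\}^j)$ such that $\Theta_0$ is the point, $\partial\Theta_j$ is the signed sum of the copies of~$\Theta_{j-1}$ in the facets, and every coordinate reflection maps $\Theta_j$ to~$-\Theta_j$.
\end{defi}

A scheme given up to some degree extends to all degrees, by coning and antisymmetrising over the reflections.

\begin{lem}\label{lem:scheme}
  Let $\Theta$ be a subdivision scheme.
  \begin{enumerate}
    \item Every class~$\alpha$ of degree~$n$ satisfies $\sv\alpha_1\leq|\Theta_n|\cdot\qsv\alpha$.
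    \item If $c$ is an $n$-cocycle on~$P$ and $\sum_i t_if_i$ is a cubical cycle representing~$\alpha$, then $\langle c,\alpha\rangle=\sum_i t_i\cdot c(\widetilde f_{i*}\Theta_n)$, where $\widetilde f_i$ is a lift of~$f_i$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Replace each simplex of~$\Theta_j$ by the antisymmetrised affine singular simplex with the same vertices. This defines a natural chain map from cubical to ordinary singular chains, which kills degenerate cubes because of the reflections. By acyclic models, it induces the canonical isomorphism. Both claims follow.
\end{proof}

\begin{exa}[cutting corners]\label{exa:corner}
  Let $j\in\{2,3,4\}$, and let $E$ be the set of even or the set of odd vertices of the $j$-cube. At each vertex outside~$E$, cut off the simplex spanned by this vertex and its neighbours. What remains is the convex hull of~$E$: a diagonal, a tetrahedron, or a cross-polytope. We divide the cross-polytope into eight simplices around one of its diagonals; compare Mara's triangulation of the $4$-cube~\cite{mara}.

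  On the facets, these triangulations restrict to triangulations of the same kind. Averaging over all choices therefore gives a subdivision scheme, with $|\Theta_1|=1$ and $|\Theta_2|=2$.
\end{exa}

\begin{prop}\label{prop:whitney}
  There is a subdivision scheme with $|\Theta_n|\leq\pi^n\sqrt{n!}$ for all~$n$.
\end{prop}
\begin{proof}
  The functions $\mu_x(t):=\prod_l t_l^{x_l}(1-t_l)^{1-x_l}$ with $x\in\{0,1\}^n$ form a partition of unity on~$[0,1]^n$. Give $[x_0,\dots,x_n]$ the coefficient
  \[ n!\cdot\int_{[0,1]^n}\det\bigl(\mu_{x_i},\partial_1\mu_{x_i},\dots,\partial_n\mu_{x_i}\bigr)_{0\leq i\leq n}\,dt,
  \]
  which is the integral of its Whitney form~\cite{whitney}. By Stokes's theorem, this defines a subdivision scheme.

  Fix~$t$. If $x$ is drawn with probability~$\mu_x(t)$, then the variables $\partial_l\log\mu_x(t)$ are independent, with mean~$0$ and variance $1/(t_l(1-t_l))$. Let $Z$ be the matrix with $n+1$ independent rows of the form $(1,\partial_1\log\mu_x,\dots,\partial_n\log\mu_x)$. Then $\mathbb E(\det Z)^2=(n+1)!/\prod_l t_l(1-t_l)$, and so
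  \[ |\Theta_n|\leq\frac{n!}{(n+1)!}\int_{[0,1]^n}\mathbb E\,|\det Z|\,dt
     \leq\frac{n!}{\sqrt{(n+1)!}}\cdot\pi^n.\qedhere
  \]
\end{proof}

\section{Hyperbolic manifolds}\label{sec:hyp}

Let $M$ be an oriented closed hyperbolic $n$-manifold. No geodesic simplex in~$\overline{\hyp^n}$ has volume larger than~$v_n^\triangle$~\cite{HM}, and $\sv M=\vol(M)/v_n^\triangle$~\cite{vbc}. Let $v_n^\square$ be the supremum of the volumes of \emph{geodesic cubes}, that is, of straight cubes whose facets lie in hyperplanes. Regular compact cubes exhaust the regular ideal cube, so $v_n^\square\geq u_n$. Hence the smearing estimate~\cite[Theorem~6.13]{LPW} gives
\begin{equation}\label{eq:smear}
  \qsv M\leq\frac{\vol(M)}{v_n^\square}\leq\frac{\vol(M)}{u_n}=\frac{\sv M}{h_n}.
\end{equation}
We first estimate~$h_n$ and then show that \eqref{eq:smear} is sharp for $n=4$.

\subsection{The regular ideal cube}

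The numbers~$h_n$ were studied by Smith~\cite{smith} and Marshall~\cite{marshall}. We need the following explicit bound.

\begin{lem}\label{lem:hn}
  For $n\geq4$, we have $h_n\geq0.91\cdot(6/n)^{n/2}\cdot(n-1)!$.
\end{lem}
\begin{proof}
  Let $s:=\frac1n\sum_i t_i^2$, where the $t_i$ are independent and uniform in~$[-1,1]$. In the Klein model, we see that $u_n=(2/\sqrt n)^n\cdot\mathbb E(1-s)^{-(n+1)/2}$. The variable~$s$ has mean~$1/3$, variance~$4/(45n)$ and positive third central moment. The function $(1-s)^{-(n+1)/2}$ lies above its Taylor polynomial of degree~$3$ at~$1/3$. Therefore,
  \[ u_n\geq\Bigl(\frac2{\sqrt n}\Bigr)^n\Bigl(\frac32\Bigr)^{(n+1)/2}
     \Bigl(1+\frac{(n+1)(n+3)}{40n}\Bigr)
     \geq\frac65\sqrt{\frac32}\cdot\Bigl(\frac6n\Bigr)^{n/2}.
  \]
  Moreover, $v_4^\triangle<0.269$ and $v_{n+1}^\triangle\leq v_n^\triangle/n$~\cite{HM}, so $v_n^\triangle\leq1.614/(n-1)!$.
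\end{proof}

\subsection{Symmetrisation of $4$-simplices}

Let $\ell$ be a geodesic line in~$\hyp^4$ and let $H$ be a hyperplane orthogonal to~$\ell$. We choose coordinates with
\[ \hyp^4=\bigl\{(p,p',y)\in\R\times\R\times\R^3\bigm|pp'-|y|^2=1,\ p>0\bigr\},
\]
$\ell=\{y=0\}$ and $H=\{p=p'\}$. Each point of $\overline{\hyp^4}\setminus\overline\ell$ is represented by a unique vector $(p,p',\omega)$ with $\omega\in S^2$ and $pp'\geq1$. Its \emph{symmetrisation} is the ideal point $(1,1,\omega)$ of $\partial H=S^2$.

Suppose that a simplex has two distinct vertices on~$\overline\ell$ and three vertices off~$\overline\ell$. We symmetrise it by pushing the first two apart to the endpoints of~$\ell$ and symmetrising the other three.

\begin{lem}\label{lem:steiner}
  Symmetrisation preserves the orientation of such a simplex and does not decrease its volume.
\end{lem}
\begin{proof}
  Let $(p_j,p_j',\omega_j)$ be the three vertices off~$\overline\ell$. The orientation is determined by the order of the other two vertices on~$\overline\ell$ and the sign of $\det(\omega_1,\omega_2,\omega_3)$. We may assume that this determinant is non-zero. Pushing apart enlarges the simplex, so we may also assume that the endpoints of~$\ell$ are vertices.

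  With $p=e^s\sqrt{1+|y|^2}$, the volume element is $ds\,dy$. The simplex lies over the points $y=\sum_j\lambda_j\omega_j$ with $\lambda_j\geq0$, where it is given by $p\geq\sum_j\lambda_jp_j$ and $p'\geq\sum_j\lambda_jp_j'$. This is an interval in~$s$ of length
  \[ \max\Bigl(0,\ \log\frac{1+|y|^2}{(\sum_j\lambda_jp_j)(\sum_j\lambda_jp_j')}\Bigr).
  \]
  By the Cauchy--Schwarz inequality, the denominator is at least $(\sum_j\lambda_j)^2$, which is its value after symmetrisation.
\end{proof}

For a spherical triangle $\Delta\subset\partial H$, let $\sigma(\Delta)$ be the ideal simplex spanned by the vertices of~$\Delta$ and the endpoints of~$\ell$. Its dihedral angles at the three $2$-faces containing~$\ell$ are the angles of~$\Delta$. Its dihedral angle at the $2$-face in~$H$ is $2R$, where $R<\pi/2$ is the circumradius of~$\Delta$. Indeed, consider the upper half-space model in which $\ell$ joins $0$ to~$\infty$ and $\partial H$ is the unit sphere. The plane through the vertices of~$\Delta$ meets this sphere at the angle~$R$, and $\sigma(\Delta)$ is symmetric in~$H$.

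For $\theta\in(0,\pi)$, we set $g:=3\sin^2(\theta/2)$ and define $\theta_1,\theta_2\in(0,\pi)$ and $V(\theta)$ by
\[ \cot\theta_1=\frac12\tan\frac\theta2,\qquad
   \sin\frac{\theta_2}2=\frac1{\sqrt{4-g}},\qquad
   V(\theta):=\frac\pi3\,(4\pi-\theta-6\theta_1-3\theta_2).
\]
Then $d\theta_1/d\theta=-1/(4-g)$ and $d\theta_2/d\theta=\sqrt g/(4-g)$, whence
\[ V'(\theta)=\frac\pi3\cdot\frac{1-\sqrt g}{2+\sqrt g}.
\]
So $V$ is concave, with maximum at $\theta_0:=\arccos(1/3)$. We will use the values
\begin{equation}\label{eq:values}
\begin{aligned}
  V(\theta_0)&=\tfrac\pi3(4\pi-10\theta_0)=v_4^\triangle=0.2688\ldots,\\
  V(\pi-\theta_0)&=\tfrac\pi3(4\theta_0-\tfrac{3\pi}2)=0.2214\ldots,\\
  V(2\pi/9)&=0.2281\ldots
\end{aligned}
\end{equation}

\begin{lem}\label{lem:angle}
  A non-degenerate ideal $4$-simplex with dihedral angle~$\theta$ at a $2$-face~$D$ has volume at most~$V(\theta)$. Equality holds if the other two vertices project orthogonally to the centre of~$D$.
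\end{lem}
\begin{proof}
  Call the projections of the other two vertices to the plane of~$D$ the \emph{feet}. Symmetrise along a side of~$D$, choosing $H$ through the opposite vertex of~$D$. This fixes $D$ and~$\theta$. It moves each foot onto the corresponding altitude of~$D$, keeping its signed distance from the side.

  We repeat this step, alternating between two sides. The inradius~$\delta$ of~$D$ satisfies $\tanh\delta=1/2$. A foot on one altitude at signed distance~$t$ from the centre therefore moves to the signed distance~$t'$ on the other altitude, where
  \[ \sinh(\delta+t')=\sinh\delta\cosh t-\tfrac12\cosh\delta\sinh t=e^{-t}\sinh\delta.
  \]
  The map $t\mapsto t'$ fixes~$0$ and satisfies $|dt'/dt|=\tanh(\delta+t')<1$. Hence both feet converge to the centre. By Lemma~\ref{lem:steiner} and continuity of the volume, it remains to compute the volume of the limit simplex.

  By symmetry, this simplex is $\sigma(\Delta)$ for a triangle~$\Delta$ with two sides of length~$\pi/3$ enclosing the angle~$\theta$. This triangle has base angles~$\theta_1$ and circumradius~$\theta_2/2$. Using the symmetries of~$D$ again, the dihedral angles are $\theta$ once, $\theta_1$ six times and $\theta_2$ three times. By Poincar\'e's formula~\cite[Chapter~7]{AVS}, an ideal $4$-simplex whose dihedral angles sum to~$\Sigma$ has volume $\frac\pi3(4\pi-\Sigma)$.
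\end{proof}

\subsection{Cross-polytopes}

Let $\omega_j^\pm\in S^2$ for $j\in\{1,2,3\}$. These points span eight triangles, indexed by $\eps\in\{\pm\}^3$. We call such a triangle \emph{positive} if $\eps_1\eps_2\eps_3\det(\omega_1^{\eps_1},\omega_2^{\eps_2},\omega_3^{\eps_3})>0$.

\begin{lem}\label{lem:seven}
  If at most seven of the triangles are positive, then the sum of $\vol\sigma(\Delta)$ over the positive triangles~$\Delta$ is less than $8\cdot V(\pi-\theta_0)$.
\end{lem}
\begin{proof}
  By~\eqref{eq:values}, we have
  \[ 6\cdot v_4^\triangle<4\cdot0.269+3\cdot0.229<8\cdot0.221<8\cdot V(\pi-\theta_0).
  \]
  So we may assume that exactly one triangle~$\Delta_0$ is not positive, and it suffices to find three positive triangles that together contribute at most $3\cdot0.229$. By Lemma~\ref{lem:angle} and concavity of~$V$, it is enough to find one dihedral angle in each of three simplices such that their mean is at most~$2\pi/9$ or at least~$\pi-\theta_0$.

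  Every side of~$\Delta_0$ belongs to a positive triangle. Hence the sides have lengths in~$(0,\pi)$, and $\Delta_0$ has well-defined angles in~$[0,\pi]$.

  Suppose that $\Delta_0$ has an angle $\beta\leq2\pi/3$. The signed angles of the four triangles at this vertex add up to a multiple of~$2\pi$. So the angles of the three positive ones add up to $\beta$ or $\beta+2\pi$. Their mean is at most $2\pi/9$ or at least $2\pi/3>\pi-\theta_0$.

  Suppose now that all angles of~$\Delta_0$ exceed~$2\pi/3$. We claim that its perimeter is at least $3(\pi-\theta_0)$. If $\Delta_0$ is degenerate, the perimeter is~$2\pi$. Otherwise, the polar triangle has sides shorter than~$\pi/3$. By the isoperimetric inequality for triangles, its area is at most $3\theta_0-\pi$, the area of the equilateral triangle with side~$\pi/3$. The perimeter of~$\Delta_0$ is $2\pi$ minus the area of the polar triangle, which proves the claim. For each of the three triangles adjacent to~$\Delta_0$, the dihedral angle~$2R$ is at least the length of the common side. These three angles thus have mean at least~$\pi-\theta_0$.
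\end{proof}

A \emph{cross-polytope} is any family of points $x_1^\pm,\dots,x_4^\pm\in\overline{\hyp^4}$. Its \emph{signed volume} is the signed volume of any chain in $S_4(\overline{\hyp^4})$ with boundary
\[ \sum_{\eps\in\{\pm\}^4}\eps_1\eps_2\eps_3\eps_4\cdot[x_1^{\eps_1},x_2^{\eps_2},x_3^{\eps_3},x_4^{\eps_4}].
\]
This is well-defined because signed volume is a cocycle. For each~$i$, coning from~$x_i^-$ gives such a chain that consists of eight simplices around the diagonal $[x_i^-,x_i^+]$. For the regular ideal cross-polytope, these simplices are copies of~$\sigma(\Delta)$, where $\Delta$ is an octant. Here $2R=\pi-\theta_0$, and the equality case of Lemma~\ref{lem:angle} gives the total volume $8\cdot V(\pi-\theta_0)$.

\begin{prop}\label{prop:cross}
  The signed volume of every cross-polytope has absolute value at most $8\cdot V(\pi-\theta_0)$.
\end{prop}
\begin{proof}
  Assume the contrary. After a reflection, the signed volume exceeds $8\cdot V(\pi-\theta_0)$. Then more than four of the simplices around the first diagonal are non-degenerate. So $x_1^\pm$ span a line~$\ell_1$ whose closure contains no other vertex.

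  We symmetrise along~$\ell_1$, using some hyperplane~$H_1$. By Lemmas~\ref{lem:steiner} and~\ref{lem:seven}, all eight simplices around~$\ell_1$ contribute positively. Hence symmetrisation does not decrease the signed volume. We can therefore repeat the argument with the second, third and fourth diagonal.

  In step~$i$, the line~$\ell_i$ lies in $H_1,\dots,H_{i-1}$. Thus $H_i$ is orthogonal to these hyperplanes, and symmetrisation along~$\ell_i$ preserves their boundaries. At the end, the four hyperplanes are pairwise orthogonal, and $x_j^\pm\in\partial H_i$ whenever $i\neq j$. Because the volume is non-zero, $x_j^+\neq x_j^-$ for all~$j$. So we have reached the regular ideal cross-polytope without decreasing the volume, which is a contradiction.
\end{proof}

\subsection{Cubical simplicial volume of hyperbolic $4$-manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:hyp4}]
  Cut eight corners off the regular ideal $4$-cube as in Example~\ref{exa:corner}. What remains is a regular ideal cross-polytope. Each corner is a regular ideal simplex: when its tip is placed at~$\infty$, the other vertices form a regular Euclidean tetrahedron by symmetry. Therefore,
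  \[ u_4=8\cdot v_4^\triangle+8\cdot V(\pi-\theta_0)=\frac{20\pi^2}3-16\pi\theta_0.
  \]

  Let $\Theta$ be the scheme of Example~\ref{exa:corner}, and let $f$ be any singular $4$-cube in~$\hyp^4$. Then $f_*\Theta_4$ is an average of chains that consist of eight simplices and one cross-polytope. By Proposition~\ref{prop:cross}, its signed volume has absolute value at most~$u_4$. We may assume that $M$ is connected. Signed volume is a $4$-cocycle on~$M$ with value $\vol(M)$ on the fundamental class. So Lemma~\ref{lem:scheme} gives $\vol(M)\leq u_4\cdot\qsv M$. The converse is~\eqref{eq:smear}.
\end{proof}

Comparing with~\eqref{eq:smear}, we also obtain $v_4^\square=u_4$. Thus the regular ideal $4$-cube has maximal volume among geodesic cubes, which answers \cite[Question~6.7]{LPW} for $n=4$. Our argument does not extend to $n\geq5$, because the polytope left after cutting corners is no longer simplicial.

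\begin{question}
  Is \eqref{eq:smear} an equality for all $n\geq5$?
\end{question}

\section{Pseudomanifolds with large links}\label{sec:large}

We now turn to the classes with small ratio. This section contains the geometric part of the argument.

\subsection{Large pseudomanifolds}

By a \emph{$d$-pseudomanifold} we mean a finite pure $d$-dimensional simplicial complex~$P$ in which every $(d-1)$-simplex lies in exactly two $d$-simplices, together with orientations of the $d$-simplices whose sum is a cycle. We write $[P]$ for the class of this cycle and $N(P)$ for the number of $d$-simplices, so $\sv{[P]}_1\leq N(P)$. The link of a vertex~$v$ is a $(d-1)$-pseudomanifold, in which $[x_1,\dots,x_d]$ is positive if $[v,x_1,\dots,x_d]$ is.

A simplicial complex is \emph{$k$-large} if it is flag and has no induced cycle of length $l$ with $4\leq l<k$. This property passes to links. We use the following results of Januszkiewicz and \'Swi\k{a}tkowski~\cite[Sections~1, 14 and~19]{JS}.

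\begin{thm}\label{thm:JS}
  Let $d\geq2$ and $k\geq6$.
  \begin{enumerate}
    \item There is a connected $k$-large $d$-pseudomanifold.
    \item In a $k$-large complex, edge loops of length less than~$k$ are null-homotopic.
    \item If $k$ is large enough in terms of~$d$, then the universal covering of every connected $k$-large complex of dimension~$d$, built from unit regular Euclidean simplices, is $\mathrm{CAT}(0)$.
  \end{enumerate}
\end{thm}

For the rest of this section, let $X$ be such a $\mathrm{CAT}(0)$ complex. For a vertex~$v$, we equip the link~$L_v$ with its angular length metric, in which different components have infinite distance. Let $\pi_v\colon X\setminus\{v\}\to L_v$ map~$x$ to the initial direction of the geodesic from $v$ to~$x$, and let $d_v(x,y)$ be the distance between $\pi_v(x)$ and~$\pi_v(y)$. Geodesics in~$X$ are unique, and local geodesics are geodesics~\cite[Chapters~I.5 and~II.1]{BH}. Hence:
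\begin{equation}\label{eq:through}
  \text{If $d_v(x,y)\geq\pi$, then the geodesic from $x$ to~$y$ passes through~$v$.}
\end{equation}

\subsection{Clusters}

\begin{defi}[clusters]
  Let $A\subset X$ be finite and let $r\geq2\pi$.
  \begin{itemize}
    \item The set~$A$ is \emph{$r$-good} if, for every vertex~$v$ of~$X$, the relation $d_v\leq r$ is transitive on $A\setminus\{v\}$. Its equivalence classes are then the \emph{$v$-clusters} of~$A$.
    \item A \emph{proper cluster} of an $r$-good set~$A$ is a pair $(v,C)$, where $C\neq A$ is a $v$-cluster on which $\pi_v$ is not constant.
    \item A vertex~$v$ is \emph{special} for~$A$ if $v\in A$, or if $\pi_v(A)$ has at least three elements and diameter greater than~$2\pi$.
  \end{itemize}
\end{defi}

Subsets of $r$-good sets are $r$-good.

\begin{lem}\label{lem:special}
  Let $A\subset X$ have at most $q$ elements.
  \begin{enumerate}
    \item At most $q^3$ vertices are special for~$A$.
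    \item If $A$ is $r$-good, then it has at most $q^4$ proper clusters.
    \item There are at most $q^5$ integers $i\geq3$ for which $A$ is not $2^i$-good.
  \end{enumerate}
\end{lem}
\begin{proof}
  \emph{Ad~1.} Let $v\notin A$ be special. Choose $x,y,z\in A$ with distinct projections and $d_v(x,y)>2\pi$. After exchanging $x$ and~$y$ if necessary, $d_v(x,z)\geq\pi$. By~\eqref{eq:through}, the geodesics from~$x$ to~$y$ and to~$z$ both pass through~$v$. They separate there because $\pi_v(y)\neq\pi_v(z)$. So the triple $(x,y,z)$ determines~$v$, and there are at most $q+q(q-1)(q-2)\leq q^3$ special vertices.

  \emph{Ad~2.} If $(v,C)$ is proper, then $v$ is special.

  \emph{Ad~3.} If $A$ is not $r$-good, there are a vertex~$v$ and $x,y,z\in A\setminus\{v\}$ with $d_v(x,y)\leq r$, $d_v(y,z)\leq r$ and $r<d_v(x,z)\leq2r$. Then $v$ is special, and $(v,x,z)$ determines the power~$r$ of~$2$.
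\end{proof}

For $C\subset A$, let $s_C\colon S_*(A)\to S_*(C)$ discard all simplices that have a vertex outside~$C$, and let
\[ \lambda_C:=s_C\partial-\partial s_C\colon S_j(A)\longrightarrow S_{j-1}(C).
\]
Thus $\lambda_C[x_0,\dots,x_j]=[x_1,\dots,x_j]$ if $x_0$ is the only vertex outside~$C$, and $\lambda_C$ vanishes on a simplex unless exactly one of its vertices is outside~$C$. In particular, $\lambda_C$ does not increase norms. We have $\partial\lambda_C=-\lambda_C\partial$.

\subsection{The splitting inequality}

The next estimate controls the total size of the $0$-chains that a $1$-cycle induces in the links. We use the non-decreasing weights
\[ \psi_d(m):=\tfrac45\cdot\max(m-d+1,0)^\tau.
\]

\begin{prop}[splitting inequality]\label{prop:split}
  Let $d\geq3$, let $A$ be $r$-good, and let $\gamma\in S_1(A)$ be a cycle. Then
  \[ \sum_{(v,C)\text{ proper}}\psi_{d-1}\bigl(\#\pi_v(C)\bigr)\cdot|\pi_{v*}\lambda_C\gamma|
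     \leq2\cdot\psi_d(\#A)\cdot|\gamma|.
  \]
\end{prop}
\begin{proof}
  We denote the left-hand side by $\Lambda(A,\gamma)$ and use induction on~$\#A$.

  \emph{Case~1: Every proper cluster has the form $(v,A\setminus\{x\})$.} For such a cluster, $v$ lies on all geodesics from~$x$ to the other points of~$A$, by~\eqref{eq:through} or because $v=x$. These geodesics do not all leave~$v$ in the same direction. So $v$ is their last common point, and $x$ determines~$v$. Moreover, $|\lambda_{A\setminus\{x\}}\gamma|$ is the total weight of the edges of~$\gamma$ at~$x$, and these weights add up to~$2|\gamma|$. Since $\psi_{d-1}(\#A-1)=\psi_d(\#A)$, the claim follows.

  \emph{Case~2: There is a proper cluster $(v,C)$ with $\#(A\setminus C)\geq2$.} We set
  \[ A_1:=C\cup\{v\},\qquad A_2:=(A\setminus C)\cup\{v\}.
  \]
  Both sets are smaller than~$A$. Let $\rho_1\colon A\to A_1$ collapse $A\setminus C$ to~$v$, let $\rho_2\colon A\to A_2$ collapse $C$ to~$v$, and let $\gamma_i:=\rho_{i*}\gamma$.

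  Let $w\neq v$ be a vertex. Points of $A_1\setminus\{v\}$ and of $A_2\setminus\{v\}$ have $d_v$-distance greater than~$2\pi$. So, for one of these two sets, $d_v(w,y)\geq\pi$ holds for all its points~$y$. By~\eqref{eq:through}, $\pi_w$ is then defined and constant on the corresponding set~$A_j$. For the other index~$i$, it follows that $\pi_w\circ\rho_i=\pi_w$ on $A\setminus\{w\}$. Thus the $w$-clusters of~$A$ are the preimages of those of~$A_i$. As for $v$ itself, $C$ is the only $v$-cluster of~$A_1$, and the other $v$-clusters of~$A$ are those of~$A_2$.

  Consequently, $A_1$ and $A_2$ are $r$-good, and the summands of $\Lambda(A,\gamma)$ occur as distinct summands of $\Lambda(A_1,\gamma_1)+\Lambda(A_2,\gamma_2)$. By induction, it remains to show that
  \begin{equation}\label{eq:holder}
    \psi_d(\#A_1)\cdot|\gamma_1|+\psi_d(\#A_2)\cdot|\gamma_2|\leq\psi_d(\#A)\cdot|\gamma|.
  \end{equation}

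  Write $|\gamma|=e_1+e_2+e$, where $e_1$ and $e_2$ are the weights of the edges inside~$C$ and inside $A\setminus C$. Then $|\gamma_i|\leq e_i+e$. If $\gamma_i'$ is the part of the cycle~$\gamma_i$ that avoids~$v$, then $|\gamma'_i|\leq e_i$ and $\gamma_i=\gamma_i'-v*\partial\gamma_i'$. Hence also $|\gamma_i|\leq3e_i$. This gives
  \begin{equation}\label{eq:third}
    |\gamma_1|+\tfrac13|\gamma_2|\leq|\gamma|
    \quad\text{and}\quad
    \tfrac13|\gamma_1|+|\gamma_2|\leq|\gamma|.
  \end{equation}
  We may assume that $\psi_d(\#A)>0$, and we set $t_i:=\psi_d(\#A_i)/\psi_d(\#A)\leq1$. From $\#A_1+\#A_2\leq\#A+2$ and $d\geq3$ we get $t_1^{1/\tau}+t_2^{1/\tau}\leq1$. Therefore, $t_1+t_2\leq2^{1-\tau}=4/3$. So $(t_1,t_2)$ is bounded coordinatewise by a convex combination of $(1,1/3)$ and $(1/3,1)$, and \eqref{eq:third} implies~\eqref{eq:holder}.
\end{proof}

\section{Cocycles from links}\label{sec:cocycles}

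We construct cocycles that detect almost all simplices of a large pseudomanifold and that, up to a coboundary, are small on all cells of bounded complexity.

\subsection{Cell systems}

\begin{defi}[cell system]
  Let $P$ be a connected complex with universal covering~$X$ and fundamental group~$\Gamma$. A \emph{cell system} over~$P$ consists of the following $\Gamma$-equivariant data:
  \begin{itemize}
    \item A chain complex~$K_*$ with $K_0=S_0(X)$. For $j\geq1$, the space~$K_j$ has a basis of \emph{$j$-cells}, on which $\Gamma$ acts freely. For cells of dimension at least~$2$, we write $\partial F=\sum_E[F:E]\cdot E$.
    \item A non-empty finite set $A(F)\subset X$ for each cell~$F$, such that $A(E)\subset A(F)$ whenever $[F:E]\neq0$.
    \item A chain map $T\colon K_*\to S_*(X)$ that is the identity in degree~$0$ and satisfies $TF\in S_*(A(F))$ for all cells~$F$.
  \end{itemize}
  We only consider cells of dimension at most~$\dim P$. The system has \emph{complexity at most~$q$} if $\#A(F)$, $|\partial F|$ and $|TF|$ are at most~$q$ for all cells~$F$. The \emph{flag mass} is defined by $\phi(F):=|\partial F|$ for $1$-cells and by $\phi(F):=\sum_E|[F:E]|\cdot\phi(E)$ for cells of higher dimension.
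\end{defi}

Over a disconnected complex, cell systems and cocycles are understood componentwise.

\begin{exa}[cubes]\label{exa:cubes}
  Let $\dim P=n$ and fix a subdivision scheme~$\Theta$. The cubical singular chain complex of~$X$ yields a cell system: the cells are the non-degenerate singular cubes~$f$, the set $A(f)$ consists of the vertices of~$f$, and $Tf=f_*\Theta_j$ in degree~$j$. Its complexity is bounded in terms of~$n$, and $\phi(f)\leq2^n\cdot n!$ for all $n$-cubes~$f$.
\end{exa}

\subsection{The main estimate}

\begin{prop}\label{prop:main}
  Let $d\geq2$ and $q\geq1$. There is a constant $B=B(d,q)$ with the following property. For every $\eps>0$ and all sufficiently large~$k$, every connected $k$-large $d$-pseudomanifold~$P$ carries a $d$-cocycle~$c$ such that:
  \begin{enumerate}
    \item We have $\|c\|_\infty\leq B$ and $\langle c,[P]\rangle\geq(1-\eps)\cdot N(P)$.
    \item For every cell system over~$P$ of complexity at most~$q$, there is a $\Gamma$-invariant linear form~$b$ on~$K_{d-1}$ such that $\|b\|_\infty\leq B$ and all $d$-cells~$F$ satisfy
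    \[ \bigl|c(TF)-b(\partial F)\bigr|\leq\frac{\psi_d(\#A(F))}{(d+1)!}\cdot\phi(F)+\eps.
    \]
  \end{enumerate}
\end{prop}

It is essential that $B$ does not depend on~$\eps$. This will allow us to neglect cells that are not good.

\begin{proof}
  \emph{Step~1: Reduction to efficient systems.} We call a cell system \emph{efficient} if $|TF|=\frac12|\partial F|$ for all $1$-cells~$F$. In this case, every $2$-cell~$E$ satisfies
  \begin{equation}\label{eq:efficient}
    |T\partial E|\leq\tfrac12\cdot\phi(E).
  \end{equation}

  Given an arbitrary system, choose points $x_F\in A(F)$ equivariantly. The boundary of a $1$-cell~$F$ has total mass zero. Let $T'F$ join its negative part to its positive part by the product coupling, so that $|T'F|=\frac12|\partial F|$. For cells of higher dimension, let $T'F:=x_F*T'\partial F$. Then $T'$ is efficient. The formula
  \[ hF:=x_F*(TF-T'F-h\partial F),
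  \]
  with $h=0$ on~$K_0$, defines a chain homotopy between $T$ and~$T'$. Thus $c(TF)=c(T'F)+c(h\partial F)$ for every $d$-cocycle~$c$. The norms of $T'$ and~$h$ are bounded in terms of $d$ and~$q$. After enlarging $q$ and~$B$, it therefore suffices to treat efficient systems. We proceed by induction on~$d$.

  \emph{Step~2: The case $d=2$.} The complex~$P$ arises from a possibly disconnected oriented closed surface~$\Sigma$ by identifying vertices. All vertices of~$\Sigma$ have degree at least~$k$, so $\sv\Sigma\geq-2\chi(\Sigma)\geq(1-6/k)\cdot N(P)$. Moreover, $P$ is homotopy equivalent to a wedge of circles and the components of~$\Sigma$. Hence $\sv{[P]}_1=\sv\Sigma$ by additivity under free products~\cite{vbc,BBFIPP}. By duality with the bounded cohomology of~$\Gamma$~\cite{vbc}, there is a $2$-cocycle~$c$ with $\|c\|_\infty\leq1$ and $\langle c,[P]\rangle=\sv{[P]}_1$. This gives the first property.

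  For the second, we take $b=0$. Let $F$ be a $2$-cell, and let $m:=\#A(F)$; we may assume that $m\geq3$. The cycle $T\partial F$ is a positive combination of simple cycles, without cancellation. A simple cycle of length $l\leq m$ bounds $l-2\leq(1-2/m)\cdot l$ triangles. So \eqref{eq:efficient} gives $|c(TF)|\leq\frac12(1-2/m)\cdot\phi(F)$. It remains to check that
  \[ \tfrac{15}4\cdot(1-2/m)\leq(m-1)^\tau.
  \]
  For $m\geq11$, the right-hand side exceeds~$15/4$. For $3\leq m\leq10$, the inequality is verified directly; equality holds for $m=5$.

  \emph{Step~3: Construction of the cocycle for $d\geq3$.} We set
  \[ B':=B(d-1,2q),\qquad\eps':=\frac\eps{2q^4},\qquad B'':=(d+1)^3qB'+q^5B'.
  \]
  Choose a positive integer~$J$ with $q^5B''/J\leq\eps/2$, and let $\mathcal R:=\{2^3,\dots,2^{J+2}\}$. By Theorem~\ref{thm:JS} and induction, the following hold for large~$k$:
  \begin{itemize}
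    \item The universal covering~$X$ of~$P$ is $\mathrm{CAT}(0)$.
    \item Every link~$L_v$ carries a cocycle~$c_v$ as in the proposition, for the parameters $d-1$, $2q$ and~$\eps'$.
    \item All loops in~$L_v$ of length at most $3\cdot2^{J+2}$ are null-homotopic. Indeed, they are homotopic to edge loops of length bounded in terms of $d$ and~$J$.
  \end{itemize}
  The group~$\Gamma$ acts freely on the vertices of~$X$, so all choices related to links can be made equivariantly.

  Fix $r\in\mathcal R$. We call a finite set $C\subset X$ \emph{$v$-small} if $v\notin C$ and $\pi_v(C)$ has diameter at most~$r$. Then $\pi_v|_C$ has a \emph{small lift} $\iota\colon C\to\widetilde L_v$, that is, a lift whose image has diameter at most~$r$. By the last condition above, such a lift is obtained by lifting shortest paths from one point, and it is unique up to deck transformations. It has the same fibres as~$\pi_v|_C$.

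  For a generator~$\sigma$ of $S_{d-1}(X)$, let $\beta_v(\sigma):=c_v(\iota_*\sigma)$ if its vertex set is $v$-small, and $\beta_v(\sigma):=0$ otherwise. We define
  \[ c^r:=\frac1{d+1}\sum_{v}\beta_v\circ\partial
     \qquad\text{and}\qquad
     c:=\frac1J\sum_{r\in\mathcal R}c^r,
  \]
  where $v$ runs through all vertices of~$X$.

  Let $\sigma$ be a generator of~$S_d(X)$ with vertex set~$A$, and suppose that $v$ is not special for~$A$. If $A$ is $v$-small, then $\beta_v(\partial\sigma)=0$ because $c_v$ is a cocycle. Otherwise, $\#\pi_v(A)\leq2$, and $\beta_v$ vanishes on each face of~$\sigma$ because $d\geq3$. By Lemma~\ref{lem:special}, $c^r$ is thus a well-defined $d$-cocycle with $\|c^r\|_\infty\leq(d+1)^3B'$.

  Now let $\sigma$ be a positively oriented $d$-simplex of the complex~$X$. Its edges are geodesics. By~\eqref{eq:through}, its vertex set is $v$-small for all $v\notin\sigma$. If $v\in\sigma$, then only the face opposite to~$v$ is $v$-small, and $\beta_v(\partial\sigma)$ is the value of~$c_v$ on the corresponding positive simplex of~$L_v$. Summing over~$P$, we obtain
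  \[ \langle c^r,[P]\rangle=\frac1{d+1}\sum_{v\in P^{(0)}}\langle c_v,[L_v]\rangle\geq(1-\eps')\cdot N(P).
  \]
  This proves the first property.

  \emph{Step~4: Cell systems over the links.} Consider an efficient cell system over~$P$ of complexity at most~$q$, and keep $r$ fixed. We call a cell~$F$ \emph{good} if $A(F)$ is $r$-good.

  For each vertex~$v$, we define a cell system over~$L_v$. For $j\geq1$, its $j$-cells are the triples $(F,C,\iota)$, where $F$ is a good $(j+1)$-cell, $(v,C)$ is a proper cluster of~$A(F)$, and $\iota$ is a small lift of~$\pi_v|_C$. We set
  \[ A(F,C,\iota):=\iota(C),\qquad T^v(F,C,\iota):=\iota_*\lambda_CTF.
  \]
  The boundary operator is
  \[ \partial(F,C,\iota):=
     \begin{cases}
       -\iota_*\lambda_CT\partial F&\text{if $j=1$,}\\
       -\sum_E[F:E]\cdot\bigl(E,\,C\cap A(E),\,\iota|_{C\cap A(E)}\bigr)&\text{if $j\geq2$,}
     \end{cases}
  \]
  where we omit all terms for which $(v,C\cap A(E))$ is not a proper cluster of~$A(E)$.

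  For an omitted term, $C\cap A(E)$ is empty, or equal to~$A(E)$, or $\iota$ is constant on it. These conditions pass to the faces of~$E$, and each of them implies $\iota_*\lambda_CTE=0$. Together with $\partial\lambda_C=-\lambda_C\partial$, this shows that $\partial T^v=T^v\partial$ and $\partial^2=0$. So we have a cell system of complexity at most~$2q$. Let $b^v$ be the linear form provided for it by induction.

  For a good $(d-1)$-cell~$E$, we define
  \[ b^r(E):=-\frac1{d+1}\sum_{(v,C)}b^v(E,C,\iota).
  \]
  Here and below, such sums run over the proper clusters of the cell, with one small lift for each; the choice of the lifts does not matter. On the other $(d-1)$-cells, we set $b^r:=0$. Then $b^r$ is $\Gamma$-invariant, and $\|b^r\|_\infty\leq q^4B'$ by Lemma~\ref{lem:special}.

  \emph{Step~5: The estimate on good cells.} Let $F$ be a good $d$-cell. The $v$-small subsets of~$A(F)$ are the subsets of its $v$-clusters. Since $c_v$ vanishes on boundaries, we get
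  \[ \beta_v(\partial TF)=\sum_Cc_v(\iota_*s_C\partial TF)=\sum_Cc_v(\iota_*\lambda_CTF),
  \]
  where $C$ runs through the $v$-clusters of~$A(F)$. Only proper clusters contribute. Moreover, each proper cluster of a face of~$F$ is the trace of exactly one proper cluster of~$F$. Hence
  \[ c^r(TF)-b^r(\partial F)=\frac1{d+1}\sum_{(v,C)}\Bigl(c_v\bigl(T^v(F,C,\iota)\bigr)-b^v\bigl(\partial(F,C,\iota)\bigr)\Bigr).
  \]
  By induction, the absolute value of this expression is at most
  \begin{equation}\label{eq:linksum}
    \frac1{(d+1)!}\sum_{(v,C)}\psi_{d-1}\bigl(\#\pi_v(C)\bigr)\cdot\phi(F,C,\iota)+\frac\eps2.
  \end{equation}

  For a $2$-cell~$E$, let $m_E$ be the sum of the products $\prod_j|[F_j:F_{j-1}]|$ over all sequences of cells $F=F_d,F_{d-1},\dots,F_2=E$. By definition of the flag mass,
  \[ \phi(F)=\sum_Em_E\cdot\phi(E)
     \quad\text{and}\quad
     \phi(F,C,\iota)\leq\sum_Em_E\cdot|\pi_{v*}\lambda_CT\partial E|.
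  \]
  We apply Proposition~\ref{prop:split} to the set~$A(F)$ and each cycle $T\partial E$ with $m_E\neq0$. In view of~\eqref{eq:efficient}, the sum in~\eqref{eq:linksum} is at most
  \[ \sum_Em_E\cdot2\psi_d(\#A(F))\cdot|T\partial E|\leq\psi_d(\#A(F))\cdot\phi(F).
  \]

  \emph{Step~6: Averaging.} Let $b:=\frac1J\sum_{r\in\mathcal R}b^r$, and let $F$ be any $d$-cell. By Lemma~\ref{lem:special}, Step~5 applies to all but at most $q^5$ values of~$r$. For the remaining values, we have the trivial bound $|c^r(TF)-b^r(\partial F)|\leq B''$. They contribute at most $q^5B''/J\leq\eps/2$ to the average. This proves the second property.
\end{proof}

\section{Proof of Theorems~\ref{mainthm} and~\ref{thm:range}}\label{sec:proof}

\subsection{Classes and manifolds with small ratio}

We first apply the main estimate to cubes.

\begin{thm}\label{thm:small}
  Let $n\geq3$ and $a>a_n$.
  \begin{enumerate}
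    \item For large~$k$, every connected $k$-large $n$-pseudomanifold~$P$ satisfies
      \[ \sv{[P]}_1\leq N(P)\leq a\cdot\qsv{[P]}.
      \]
    \item If $n\geq4$, then there is an oriented closed connected $n$-manifold~$M$ with $0<\sv M\leq a\cdot\qsv M$.
  \end{enumerate}
\end{thm}
\begin{proof}
  \emph{Ad~1.} We apply Proposition~\ref{prop:main} to the cell system of Example~\ref{exa:cubes}. For all singular $n$-cubes~$f$ in the universal covering, we obtain
  \[ |c(f_*\Theta_n)-b(\partial f)|\leq\frac{\psi_n(2^n)}{(n+1)!}\cdot2^n\cdot n!+\eps=a_n+\eps.
  \]
  The form~$b$ is invariant, so its contributions cancel on every cubical cycle of~$P$. Lemma~\ref{lem:scheme} now gives
  \[ (1-\eps)\cdot N(P)\leq\langle c,[P]\rangle\leq(a_n+\eps)\cdot\qsv{[P]},
  \]
  and it suffices to take $\eps$ small enough.

  \emph{Ad~2.} Let $P$ be as in the first part; such a pseudomanifold exists by Theorem~\ref{thm:JS}. Because $n\geq4$, Thom's theorem and surgery provide an oriented closed connected $n$-manifold~$M$ and a map $f\colon M\to P$ with the following properties~\cite[Theorem~3.1]{CL}: it induces an isomorphism on fundamental groups, and $f_*[M]=t\cdot[P]$ for some rational $t>0$. By Gromov's mapping theorem~\cite[Section~3.1]{vbc}, we have $\sv M=t\cdot\sv{[P]}_1$. Functoriality gives $\sv M\geq\qsv M\geq t\cdot\qsv{[P]}>0$, and the claim follows from the first part.
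\end{proof}

\subsection{Comparison with hyperbolic manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
  The bound $\underline r_n\geq1$ was recalled in Section~\ref{sec:norms}, and $\overline r_n\leq\pi^n\sqrt{n!}$ follows from Lemma~\ref{lem:scheme} and Proposition~\ref{prop:whitney}. Theorem~\ref{thm:small} gives $\underline r_n\leq a_n$. Oriented closed hyperbolic manifolds exist in all dimensions $n\geq 3$~\cite{borel}, so \eqref{eq:smear} gives $\overline r_n\geq h_n$. For $n\geq4$, both of these bounds are obtained from manifolds.

  It remains to compare $a_n$ and~$h_n$. The regular ideal $3$-cube consists of five regular ideal tetrahedra~\cite[Example~6.10]{LPW}, and $u_4$ was computed in Section~\ref{sec:hyp}. Thus
  \[ a_3<4.57<5=h_3
     \quad\text{and}\quad
     a_4<11.5<14.5<h_4.
  \]
  For $n\geq5$, let $g_n$ be the lower bound for~$h_n$ from Lemma~\ref{lem:hn}. Then $g_5>34>\frac45\cdot3^5/6$ and
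  \[ \frac{g_{n+1}}{g_n}\geq\sqrt{\frac6e}\cdot\frac n{\sqrt{n+1}}>3.
  \]
  By induction, $h_n\geq g_n>\frac45\cdot3^n/(n+1)\geq a_n$ for all $n\geq5$. Finally, $g_n/a_n$ and $\pi^n\sqrt{n!}$ are both of the form $n^{n/2}\cdot e^{O(n)}$, by Stirling's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
  Theorem~\ref{thm:range} excludes proportionality for homology classes if $n\geq3$, and for manifolds if $n\geq4$. The case of $3$-manifolds is~\cite[Theorem~1.1]{LPW}. In degrees $0$ and~$1$, the two semi-norms coincide by Lemma~\ref{lem:scheme}.

  Let $\alpha$ be a class of degree~$2$. Lemma~\ref{lem:scheme} and Example~\ref{exa:corner} give $\sv\alpha_1\leq2\cdot\qsv\alpha$. On the other hand, $\sv\alpha_1$ is the infimum of $\sum_j2|t_j|\cdot|\chi(\Sigma_j)|$ over all ways of writing $\alpha=\sum_jt_j\cdot f_{j*}[\Sigma_j]$ with oriented closed connected surfaces~$\Sigma_j$~\cite[Proposition~2.4]{CL}. Since $\qsv{\Sigma_j}\leq|\chi(\Sigma_j)|$~\cite{LP}, we conclude that $\qsv\alpha=\frac12\cdot\sv\alpha_1$.
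\end{proof}

\end{document}
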